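\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Hf}{\mathcal H_{\rm fin}}
\newcommand{\Hm}{H_{\rm m}}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathsf W}
\newcommand{\D}{\mathsf D}
\newcommand{\an}{\mathsf a}
\newcommand{\ind}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{JT boundary algebras at all positive weights,\\ and their strong solidity}
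\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For free bosonic matter with arbitrary positive lowest weights, we show that the two boundary algebras of Jackiw--Teitelboim gravity are mutual commutants and noninjective type $\mathrm{II}_\infty$ factors. This removes the hypothesis $d>1/2$ from a theorem of Xu. We then prove that the finite corners are strongly solid exactly when the weights are bounded away from zero. In that case they are full and prime and have no Cartan subalgebra. Otherwise they have property $\Gamma$. With infinitely many massless scalars, the corners do not embed in a free group factor.
\end{abstract}

\section{Introduction}
In Jackiw--Teitelboim (JT) gravity with matter, each boundary carries a Hamiltonian and dressed matter fields. Penington and Witten \cite{PW} and Kolchmeyer \cite{K} argued that these generate two commuting factors of type $\mathrm{II}_\infty$. Xu \cite{Xu} proved this for free bosons of lowest weights greater than $1/2$, and showed that the factors are not hyperfinite.

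Xu's proof rests on the boundedness of the heat-regularized fields. He showed that boundedness fails for weights at most $1/2$, although the matter theory is still unitary there. For small weights he proposed candidate algebras \cite[Section 10.5]{Xu}, without determining their commutants, trace or type.

We settle these questions for every positive weight, and we strengthen nonhyperfiniteness to strong solidity. A $\mathrm{II}_1$ factor is \emph{solid} if every diffuse subalgebra has injective relative commutant \cite{O1}. It is \emph{strongly solid} if the normalizer of every diffuse injective subalgebra generates an injective algebra \cite{OP}. It is \emph{full} if it does not have property $\Gamma$. To our knowledge, none of these properties was known for a JT algebra, even for one massless scalar.

\subsection*{Main results}
Let $\mathcal I$ be a nonempty finite or countable set of species with weights $d_a>0$. The Hilbert space $\Hh=L^2(\R_x;\F)$, the reflection $J$, the Hamiltonians $H_R$ and $H_L=JH_RJ$, and the dressed elementary fields $O_a$ are those of \cite{Xu}; see Section~\ref{sec:pre}. We set $2\phi_b=1$, which only rescales time. By \cite[Proposition 10.2]{Xu}, the sandwich $A_{a,t}=e^{-tH_R}O_ae^{-tH_R}$ is essentially self-adjoint on finite-particle vectors. Put
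\[
 M_R=\{e^{isH_R},\ e^{is\bar A_{a,t}}: s\in\R,\ t>0,\ a\in\mathcal I\}'',\qquad M_L=JM_RJ,
\]
and $d\mu(s)=\pi^{-2}s\sinh(2\pi s)\,ds$.

\begin{theorem}\label{thm:A}
For arbitrary weights $d_a>0$ the following hold.
\begin{enumerate}[label=(\arabic*)]
\item The Hamiltonians strongly commute, and $M_R'=M_L$.
\item $M_R$ has a faithful normal semifinite trace with $\tau(F(H_R))=\int F(s^2/2)\,d\mu(s)$ for $F\ge0$. One has $\Hh=L^2(M_R,\tau)$, and $J$ is the adjoint operation. For $y\ge0$, $\tau(y)$ is the limit as $\beta\downarrow0$ of the expectation of $y$ in the vacuum-sector vector with wavefunction $e^{-\beta s^2/2}$.
\item $M_R$ and $M_L$ are noninjective factors of type $\mathrm{II}_\infty$.
\item If all $d_a>1/2$, they coincide with the algebras of \cite[Theorem 1.1]{Xu}, which are generated by all Wick primaries.
\end{enumerate}
\end{theorem}

Thus every assertion of \cite[Theorem 1.1]{Xu} extends to all weights, except the boundedness assertion, which is false for $d_a\le1/2$. Let $N$ be any nonzero finite corner of $M_R$.

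\begin{theorem}\label{thm:B}
If $\inf_ad_a>0$, then $N$ is strongly solid. In particular it is full and prime and has no Cartan subalgebra. If $\inf_ad_a=0$, then $N$ has property $\Gamma$ and is not solid.
\end{theorem}

The first case contains all finite families and all families treated in \cite{Xu}. To compare $N$ with the free group factors, consider the Akemann--Ostrand condition
\begin{equation}\tag{AO}
 \limsup_n\Big\|\sum_i y_iu_ny_i'\Big\|_2\le\Big\|\sum_i y_i\otimes y_i'^{\,\rm op}\Big\|_{\min}\sup_n\|u_n\|_2
\end{equation}
for finite sums in $N$ and all bounded weakly null sequences $(u_n)$ in $N$. It passes to subalgebras, and free group factors satisfy it \cite[Section 4]{O2}.

\begin{theorem}\label{thm:C}
If $\mathcal I$ is finite, then $N$ satisfies {\rm(AO)}. If infinitely many weights lie in a compact subinterval of $(1/2,\infty)$, then {\rm(AO)} fails. In that case $N$ embeds neither in a free group factor nor in a finite corner of a theory with finitely many species.
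\end{theorem}

We do not decide whether $N$ is a free group factor when $\mathcal I$ is finite. For $q$-Gaussian algebras the analogous question is open outside the regime of small $|q|$; see \cite{DY}.

\subsection*{Notation}
Inner products are antilinear in the first variable. We write $H=H_R$, $\lambda=e^{x/2}$ and $Y^L=JYJ$. The particle number is $\mathsf N$, and $\Hf$ is the algebraic sum of the particle sectors. A function of $u,u'>0$ is \emph{tempered} if it is bounded by $C(u+u'+1/u+1/u')^C$. We omit the species index when it is fixed.

\subsection*{Proof outline}
We replace heat operators by Bessel functions of $H$, each of which glues on an ideal triangle. Products of left and right operators become integrals over polygons, and these do not depend on the order of gluing. The triangle weight is the one in Yang's path integral \cite{Y}, written in Penner's coordinates \cite{Pe}. Commutation, a reflection identity and cyclicity then give the trace. Factoriality and noninjectivity follow from positive commutators. The use of a conditional expectation in the latter follows \cite[Section 11]{Xu}.

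For strong solidity, we show that in the limit of long wormholes each boundary algebra is represented inside an algebra generated by a solvable group. The two enlarged algebras commute. This takes the place of Ozawa's boundary amenability \cite{O1}. An analytic family of length multipliers, in the spirit of \cite{DH}, gives the weak compactness of Ozawa and Popa \cite{OP}. The scheme for combining these two ingredients comes from \cite{CS,PV}. Strong solidity for $q$-Gaussian algebras was treated by Avsec \cite{Av}, and our counterexample to (AO) adapts \cite{BCKW,Ca}.

\section{Preliminaries and the canonical operators}\label{sec:pre}
\subsection{The matter representation}
Let $\mathfrak h=\bigoplus_aL^2(\R_+,dp)$ and $\F=\Gamma_s(\mathfrak h)$, with vacuum $\Omega$. Let $q$ be multiplication by $p$, and put
\[
 Q=d\Gamma(q),\quad (D_th)(p)=e^{t/2}h(e^tp),\quad e^{itP}=\Gamma_s(D_t),\quad g_a=\frac{p^{d_a-1/2}}{\sqrt{\Gamma(2d_a)}}.
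\]
The functions $g_ae^{-p}L_n^{2d_a-1}(2p)$ form an orthogonal basis of the $a$th summand. Let $\mathsf h$ and $\mathsf s$ multiply them by $n+d_a$ and $(-1)^n$. Put $\Hm=d\Gamma(\mathsf h)$ and $K=\Gamma_s(\mathsf s)Q\Gamma_s(\mathsf s)$. The reflection $J$ is $\Gamma_s(\mathsf s)$ composed with complex conjugation. For $d_a<1/2$ this is the realization of \cite[Section 10.2]{Xu}. We have
\begin{equation}\label{eq:sl2}
 Q+K=2\Hm\ \text{ as closed forms},\qquad \|P\psi\|^2\le\|\Hm\psi\|^2+\tfrac14\|\psi\|^2.
\end{equation}
The inequality holds because the Casimir of a summand of lowest weight $\Delta$ is $\Delta(\Delta-1)\ge-1/4$.

For $u\in(0,\infty)^2$ define $\phi_a(u)=u_2^{-2d_a}e^{-qu_1/u_2}g_a$. These vectors are total in $\mathfrak h$, and
\[
 \ip{\phi_a(u)}{\phi_a(u')}=(u_1u_2'+u_2u_1')^{-2d_a}.
\]
The operators $e^{-tq}$, $D_t$, $e^{-t\mathsf h}$ and $\mathsf s$ send $\phi_a(u)$ to $\phi_a(\gamma u)$, where $\gamma$ is, respectively,
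\[
 \begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
 \begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\quad
 \begin{pmatrix}\cosh\frac t2&\sinh\frac t2\\ \sinh\frac t2&\cosh\frac t2\end{pmatrix},\quad
 \begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The last two follow from $\phi_a(1+z,1-z)=g_ae^{-p}\sum_nz^nL_n^{2d_a-1}(2p)$. So every $\gamma\in SL_2(\R)$ with nonnegative entries defines a contraction $\mathcal U(\gamma)$, as in \cite[Section 6.1]{Xu}. If $\gamma_{12}\gamma_{21}>0$, factoring $\gamma$ gives
\begin{equation}\label{eq:cartan}
 \mathcal U(\gamma)=D_te^{-\alpha\mathsf h}D_{t'},\qquad \sinh^2(\alpha/2)=\gamma_{12}\gamma_{21}.
\end{equation}

\subsection{The boundary operators}
On $\Hh$ put
\[
 k=-i\partial_x-P/2,\qquad T_t=e^{itk},\qquad \W=Q/\lambda+2/\lambda^2,\qquad H=\tfrac12k^2+\W,
\]
the last as a form sum. Let $\an(h)$ act in the fiber over $x$ as the annihilator of $D_{-x/2}h$, and let $\Phi(h)=\an^*(h)+\an(h)$. The dressed field is $O_a=2^{d_a}V_a$, where $V_a=\Phi(g_a)$ is a form. In the \emph{right gauge}, obtained by conjugating with $e^{ixP/2}$, the operators $k,\W,\W^L$ become $-i\partial_x$, $(Q+2)e^{-x}$, $K+2e^{-x}$. We have
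\begin{equation}\label{eq:rel}
 T_t\W T_{-t}=e^{-t}\W,\quad T_t\an(h)T_{-t}=\an(D_{-t}h),\quad \an(h)e^{-u\W}=e^{-u\W}\an(e^{-uq}h).
\end{equation}
For $h_i$ with $q^{-1/2}h_i\in\mathfrak h$, the energy bound of \cite[Sections 4.1, 4.5]{Xu} reads
\begin{equation}\label{eq:energy}
 \|\an(h_1)\cdots\an(h_j)\psi\|\le\prod_i\|q^{-1/2}h_i\|\cdot\|\W^{j/2}\psi\|.
\end{equation}

Let $\zeta_s(x)=2K_{2is}(4/\lambda)$. The map $f\mapsto\hat f(s)=\int f\zeta_s\,dx$ is unitary onto $L^2(\mu)$. It turns both Hamiltonians on the vacuum sector into $s^2/2$. For every $d>0$,
\begin{equation}\label{eq:G}
 \int e^{-dx}\zeta_s\zeta_{s'}\,dx=\frac{|\Gamma(d+is+is')\Gamma(d+is-is')|^2}{4^d\,\Gamma(2d)}>0;
\end{equation}
see \cite[Sections 7.1--7.2]{Xu}. Put $e_E=\ind_{[0,E]}(H)$, and let $\xi_E$ be the vacuum-sector vector with wavefunction $\ind_{[0,E]}(s^2/2)$.

\section{Commutation of the boundary operators}
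\subsection{Steps and words}
For $r>0$ let $\rho_r(t)=e^{-4\cosh(t/2)/r}/4K_0(4/r)$, a probability density. Define the \emph{step}
\begin{equation}\label{eq:step}
 S_r=\int\rho_r(t)\,T_{t/2}e^{-r\W}T_{t/2}\,dt=\int\rho_r(t)\,e^{-re^{-t/2}\W}T_t\,dt,
\end{equation}
and put $\ell(r,\lambda,\lambda')=\frac r{\lambda\lambda'}+\frac\lambda{r\lambda'}+\frac{\lambda'}{r\lambda}$.

\begin{lemma}\label{lem:step}
$S_r=K_{2i\sqrt{2H}}(4/r)/K_0(4/r)$. The steps generate the von Neumann algebra of $H$, and $\|(S_r-1)e_E\|\to0$ as $r\downarrow0$.
\end{lemma}
\begin{proof}
In the right gauge $S_r$ has kernel $\rho_r(x-x')e^{-r(Q+2)/\lambda\lambda'}$. Translation by $\log(1+Q/2)$ reduces to $Q=0$. There Macdonald's formula \cite[10.32.18]{DLMF} says
\[
 \int e^{-2\ell(r,\lambda,\lambda')}\zeta_s(x')\,dx'=4K_{2is}(4/r)\zeta_s(x),
\]
which gives the formula. The resulting functions of $s$ separate points and equal $\int\rho_r(t)\cos(st)\,dt$.
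\end{proof}

A \emph{word} is a product $S_{r_0}\,{:}V_{a_1}^{j_1}{:}\,S_{r_1}\cdots{:}V_{a_n}^{j_n}{:}\,S_{r_n}$ with $n\ge0$. It is defined by inserting \eqref{eq:step} and using $T_tV_aT_{-t}=e^{-d_at}V_a$ and
\[
 e^{-u\W}{:}V^j{:}\,e^{-u'\W}=\sum_i\binom ji\an^*(e^{-uq}g)^ie^{-(u+u')\W}\an(e^{-u'q}g)^{j-i}.
\]
Since $\|e^{-uq}g\|=(2u)^{-d}$ and $\rho_r$ decays doubly exponentially, the integrals converge absolutely on each particle sector. Thus words are \emph{banded}: they are bounded on each sector and change $\mathsf N$ by a bounded amount. On each sector they depend strongly continuously on the $r_i$.

\subsection{The polygon formula}
\begin{proposition}\label{prop:poly}
\begin{enumerate}[label=(\alph*)]
\item If $B_1,B_2$ are words, then $B_1B_2^L=B_2^LB_1$ on $\Hf$.
\item Let $S=S_r$, $\D=SS^L$ and $B=SV_{a_1}S\cdots V_{a_n}S$, with distinct $a_i$. Let $\Pi$ project onto the vectors containing no particle of these species. Then
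\[
 \Pi BB^L\Pi=\D e^{-d_{a_1}x}\D\cdots e^{-d_{a_n}x}\D\,\Pi.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Write $[u,v]=\det(u,v)$ on $\R^2$. For a pair $(w,v)$ with $[w,v]=\lambda>0$, put $\gamma_{wv}u=\lambda^{-1/2}([u,v],[w,u])$. Given sources $(u_i,a_i,z_i)$, with pairwise nonproportional $u_i$ in the open cone spanned by $w$ and $v$, define the formal power series
\[
 \mathcal E_{wv}=\exp\Big(\sum_{i<j}\delta_{a_ia_j}z_iz_j|[u_i,u_j]|^{-2d_{a_i}}\Big)
 \exp\Big(\sum_iz_i\,a^*(\phi_{a_i}(\gamma_{wv}u_i))\Big)\Omega,
\]
where $a^*$ is the ordinary Fock creator. Its coefficients of degree at most $n$ are total in the first $n$ sectors of $\F$, together with the vacuum. So it suffices to test on $\chi(x)\mathcal E_{w_0v_0}$, where $\chi\in C_c(\R)$, $w_0=(\sqrt\lambda,0)$ and $v_0=(0,\sqrt\lambda)$.

Consider a step from length $x$ to length $x'$. There is a unique $v'$ with $[v,v']=r$ and $[w,v']=\lambda'$. The integrand of \eqref{eq:step} is $c_re^{-2\ell(r,\lambda,\lambda')}\Gamma_s(\mathcal U(\gamma))$, where $c_r=1/4K_0(4/r)$ and
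\[
 \gamma=\frac1{\sqrt{\lambda\lambda'}}\begin{pmatrix}\lambda'&r\\0&\lambda\end{pmatrix}=\gamma_{wv'}\gamma_{wv}^{-1}.
\]
Hence the step turns $\mathcal E_{wv}$ into $\mathcal E_{wv'}$. Next, $D_{-x/2}g_a=\phi_a(\gamma_{wv}v)$, and its pairing with $\phi_a(\gamma_{wv}u)$ is $[u,v]^{-2d_a}$. So ${:}e^{zV_a}{:}$ adds the source $(v,a,z)$, which the next step moves into the open cone. Reflected steps and fields act in the same way on $w$, with $[w',w]=r$ and $[w',v]=\lambda'$.

A product with $n$ right and $m$ left steps therefore produces vectors $v_1,\dots,v_n$ and $w_1,\dots,w_m$. Integrate its parameters $r$ against a test function $f$ and the measure $\prod dr/2c_rr$. For each step, $dx'\,dr/r=2\lambda\,d^2v'/\lambda'r$, and the ratios $\lambda/\lambda'$ telescope. The matrix element with $\psi\in\Hf$ becomes
\[
 \int dx\,\chi(x)\int f\,e^{-2\ell}\,\frac{[w_0,v_0]}{[w_m,v_n]}\,
 \big\langle\psi(2\log[w_m,v_n]),\mathcal E_{w_mv_n}\big\rangle
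 \prod_i\frac{d^2v_i}{[v_{i-1},v_i]}\prod_j\frac{d^2w_j}{[w_j,w_{j-1}]}.
\]
Here $\mathcal E$ includes the new sources, and the domain of integration is
\[
 \arg w_m<\dots<\arg w_0<\arg v_0<\dots<\arg v_n<\arg w_m+\pi.
\]
Only $\ell$, the sum of the $\ell(r,\lambda,\lambda')$ over all steps, could depend on the order of the left and right steps. The steps triangulate a fixed polygon. The corner at $z$ of a triangle $(z,u,u')$ contributes $|[u,u']/([z,u][z,u'])|$ to $\ell$. By the Pl\"ucker identity this quantity is additive when a corner is subdivided. So $\ell$ is independent of the triangulation. Removing $f$ by continuity proves (a).

In (b), the projections force the two fields of each species to contract. This gives the factors $[w_i,v_i]^{-2d}$. The same integral results from alternating left and right steps and multiplying by $\lambda^{-2d}$ at the pairs $(w_i,v_i)$.
\end{proof}

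\section{The trace and the boundary factors}
Put $b_{a,r}=S_rV_aS_r$. It changes $\mathsf N$ by one and is bounded by $C(\mathsf N+1)^{1/2}$. So every vector of $\Hf$ is entire for it, and it is essentially self-adjoint \cite{N}. Define
\[
 M=\{S_r,\ e^{it\bar b_{a,r}}\}''.
\]
We will show that $M=M_R$. A \emph{right operator} is a banded operator commuting with all reflected words. Right operators form a $*$-algebra containing the words. They include the bounded functions of $H$, by Lemma~\ref{lem:step}. In particular $H$ and $H_L$ strongly commute.

\subsection{Commutation, cyclicity and reflection}
\begin{lemma}\label{lem:aff}
The closure of a right operator $Z$ commutes with $JMJ$. Hence $JMJ\subset M'$.
\end{lemma}
\begin{proof}
Let $\psi\in\Hf$, and apply $Z$ to the partial sums of the series for $e^{it\bar b^L}\psi$. This gives the partial sums for $e^{it\bar b^L}Z\psi$, which converge. So $\bar Z$ commutes with $e^{it\bar b^L}$. It also commutes with $S_r^L$.
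\end{proof}

\begin{lemma}\label{lem:cyc}
Let $\Hh'$ be a closed subspace containing the vacuum sector. Suppose it is invariant under functions of $H$, and that $b_{a,r}(\Hh'\cap\Hf)\subset\Hh'$ for all $a,r$. Then $\Hh'=\Hh$. In particular $\bigcup_EM\xi_E$ is total.
\end{lemma}
\begin{proof}
Suppose $\Hh'$ contains the sectors up to $n$. For $\psi$ in the $n$th sector it contains $S_rS_\epsilon\an^*(g_a)S_\epsilon\psi$, hence also the limit $S_r\an^*(g_a)\psi$. Let $\eta$ in sector $n+1$ be orthogonal to all these vectors. In the right gauge, with $\alpha=r/\lambda$ and $\beta=2/r\lambda$, this says
\[
 \int e^{-\beta\lambda'}e^{-(2/\alpha+\alpha(Q+2))/\lambda'}\,a(e^{-\alpha q/\lambda'}g_a)\,\eta(x')\,dx'=0 .
\]
By continuity this holds for all $\alpha,\beta>0$. Uniqueness of the Laplace transform in $\beta$ gives $a(e^{-\alpha q/\lambda'}g_a)\eta(x')=0$ for almost every $x'$, all rational $\alpha$ and all $a$. These wavefunctions are total, so $\eta=0$.
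\end{proof}

\begin{lemma}\label{lem:mirror}
For all $y\in M$ and $E,E'>0$,
\begin{equation}\label{eq:mirror}
 Je_Ey\xi_{E'}=e_{E'}y^*\xi_E.
\end{equation}
\end{lemma}
\begin{proof}
This is clear for functions of $H$. Let $f$ be real, bounded and decaying faster than every exponential. By Lemma~\ref{lem:step}, $\hat f(\sqrt{2H})=\int2K_0(4/r)f(x_1)S_r\,dx_1$ with $r=e^{x_1/2}$. So $\hat f(\sqrt{2H})V(f\otimes\Omega)$ is the one-particle vector
\[
 x'\longmapsto\frac12\iint e^{-2\ell(r,\lambda,\lambda')}f(x_1)f(x)\,\phi\big((r,\lambda)/\sqrt{\lambda'}\big)\,dx_1dx.
\]
It is $J$-invariant, since $J$ exchanges $r$ and $\lambda$. Now fix $b=b_{a,r}$ and take $f=S_rf_0$. Here $f_0\ge0$ is a bump function so far to the left that $\hat f_0>0$ at all energies up to $\max(E,E')$. Then $\hat f_0(\sqrt{2H})\,b\,(f_0\otimes\Omega)$ is $J$-invariant. Multiply it by $\ind_{[0,E]}/\hat f_0$ as a function of $H$, and by $\ind_{[0,E']}/\hat f_0$ as a function of $H_L$. This proves \eqref{eq:mirror} for $b$.

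Suppose \eqref{eq:mirror} holds for $y$ and $z$, both in $M$ or both powers of $b$. Then
\[
 e_Eye_{E''}z\xi_{E'}=e_Ey(e_{E'}z^*)^L\xi_{E''}=(e_{E'}z^*)^Le_Ey\xi_{E''}=Je_{E'}z^*e_{E''}y^*\xi_E .
\]
Letting $E''\to\infty$ gives \eqref{eq:mirror} for $yz$. So it holds for all $b^j$, and for $e^{it\bar b}$ by summation. The elements of $M$ satisfying \eqref{eq:mirror} form a weakly closed $*$-algebra containing the generators.
\end{proof}

\subsection{The trace and the type}
\begin{proof}[Proof of Theorem~\ref{thm:A}, except noninjectivity]
The vacuum compression of $y\in M$ commutes with $H_L$, so it is a multiplier $c_y(s)$. For $y\ge0$ put
\[
 \tau(y)=\int c_y\,d\mu=\sup_E\ip{\xi_E}{y\xi_E}.
\]
This is a normal weight with the stated values on $F(H)$ and the stated thermal limit. It is semifinite because $\tau(e_E)<\infty$. By \eqref{eq:mirror},
\[
 \tau(y^*y)=\sup_{E,E'}\|e_Ey\xi_{E'}\|^2=\tau(yy^*).
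\]
If all $y\xi_E$ vanish, then $y$ kills the total set $\bigcup JMJ\xi_E$. So $\tau$ is faithful. When $\tau(y^*y)<\infty$, the limit $\Lambda(y)=\lim_Ey\xi_E$ exists. By Lemma~\ref{lem:cyc}, $\Lambda$ identifies $L^2(M,\tau)$ with $\Hh$. By \eqref{eq:mirror}, $J\Lambda(y)=\Lambda(y^*)$. The commutation theorem for traces gives $M'=JMJ$.

Consequently, closures of right operators are affiliated with $M$. Truncating the polar decomposition shows that \eqref{eq:mirror} holds for every right operator.

By \cite[Proposition 10.2]{Xu}, $A_{a,t}$ is banded and is the sectorwise strong limit of its momentum cutoffs. (Additional species are included by \eqref{eq:ups} below.) Removing the cutoff gives $S_rA_{a,t}S_r=2^{d_a}e^{-tH}b_{a,r}e^{-tH}$. Letting $r\downarrow0$ shows that $A_{a,t}$ is a right operator, so $M_R\subset M$. Letting $t\downarrow0$ shows that Lemma~\ref{lem:cyc} applies to the closed span of $\bigcup M_R\xi_E$. Thus $L^2(M_R)=L^2(M)$, and $M_R=M$. If all $d_a>1/2$, Xu's right algebra contains $M_R$ and commutes with $M_L$ by his theorem. This proves (4).

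Let $z$ be a central projection and $\eta=z\xi_E$. Then $\Delta\eta=0$ for $\Delta=(1+H)^{-1}-(1+H_L)^{-1}$. Conjugation by $e^{itP}$ adds the form $(e^t-1)Q/\lambda$ to $H$ and the form $(e^{-t}-1)K/\lambda$ to $H_L$. So $\Delta_t=e^{itP}\Delta e^{-itP}$ is norm differentiable, and
\[
 -\dot\Delta_0=(1+H)^{-1}(Q/\lambda)(1+H)^{-1}+(1+H_L)^{-1}(K/\lambda)(1+H_L)^{-1}.
\]
Since $\ip\eta{(\Delta_t-\Delta)e^{itP}\eta}=0$, we get $\ip\eta{\dot\Delta_0\eta}=0$. Hence $\eta$ lies in the vacuum sector, and $z$ is a spectral projection of $H$. It commutes with the vacuum compression of $bb^L$, which is $S^2e^{-dx}S^2$ by Proposition~\ref{prop:poly}(b). By \eqref{eq:G}, the energy kernel of this operator is almost everywhere nonzero. So $z=0$ or $z=1$. Finally, $\tau(e_E)$ takes every value in $(0,\infty)$, so the type is $\mathrm{II}_\infty$.
\end{proof}

Every nonzero finite projection is equivalent to some $e_E$. From now on $e=e_E$ and $N=eMe$, so that $L^2(N)=ee^L\Hh$.

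\subsection{Spectator species}\label{sub:spect}
For $F\subset\mathcal I$ write $\Hh=\Hh_F\otimes\F_{F^c}$ in the right gauge. The spectators enter $H$ only through their total momentum $q_0$. With $e^\vartheta=1+q_0/2$, the unitary
\begin{equation}\label{eq:ups}
 (\Upsilon_{q_0}\psi)(x)=\Gamma_s(D_{-\vartheta})\psi(x-\vartheta)
\end{equation}
on $\Hh_F$ fixes $k$ and the fields, and turns $(Q+2)e^{-x}$ into $(Q+q_0+2)e^{-x}$. Let $\Upsilon$ be the direct integral over $q_0$. Then $y\mapsto\Upsilon(y\otimes1)\Upsilon^*$ identifies the algebra of the theory $F$ with a subalgebra $M_F\subset M$, preserving the trace. Let $\E_F$ be the trace-preserving expectation onto $M_F$. As finite sets $F$ increase, $\E_F(y)\to y$ strongly. For $F\subset F'$, let $\Pi_{F,F'}$ project onto the vectors without particles of species in $F'\setminus F$. In the theory $F'$ it is the projection onto $L^2(M_F)$, and it commutes with the corresponding $\Upsilon$. Hence
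\begin{equation}\label{eq:jones}
 \Pi_{F,F'}\,y\,\Pi_{F,F'}=\E_F(y)\Pi_{F,F'}\qquad(y\in M_{F'}).
\end{equation}

\section{The soft modes and noninjectivity}
\subsection{One uncontrolled field for each species}
Let $\mathfrak k_0$ be the span of the functions $\sum_jc_je^{-z_jq}g_a$ with $\re z_j>0$ and $\sum_jc_j=0$. They are $O(p^{d_a+1/2})$ at zero, so \eqref{eq:energy} applies to them for every $d_a>0$. Put
\[
 h_a=e^{-q}g_a,\qquad X_a=\Phi(h_a),\qquad \mathfrak k=\mathfrak k_0+\textstyle\sum_a\R h_a.
\]
The real space $\mathfrak k$ is invariant under $D_t$ and $e^{itq}$. Let $\Cc$ be the $C^*$-algebra generated by the $T_t$, the $e^{i\Phi(h)}$ with $h\in\mathfrak k$, and the $C_0$-functions of $k$, $\W$ and the $X_a$.

\begin{lemma}\label{lem:dec}
We have $S_r\in\Cc$, and $b_{a,r}=X_aB_1+B_2$ on $\Hf$ with banded $B_1,B_2\in\Cc$. If $f$ is a projection with $X_af$ bounded, then
\begin{equation}\label{eq:bf}
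 \bar bf=B_1^*Xf+B_2^*f=XB_1f+B_2f .
\end{equation}
\end{lemma}
\begin{proof}
With $u=re^{-t/2}$ and $u'=re^{-t-t'/2}$,
\begin{equation}\label{eq:bint}
 b=\iint\rho_r(t)\rho_r(t')e^{-dt}\,V(u,u')\,T_{t+t'}\,dt\,dt',\qquad V(u,u')=e^{-u\W}Ve^{-u'\W}.
\end{equation}
Put $w=u+u'$. By \eqref{eq:rel},
\begin{equation}\label{eq:Vuu}
 V(u,u')=Xe^{-w\W}+\an^*\big((e^{-uq}-e^{-q})g\big)e^{-w\W}+e^{-w\W}\an\big((e^{-u'q}-e^{-(w+1)q})g\big).
\end{equation}
Both wavefunctions lie in $\mathfrak k_0$. For $h\in\mathfrak k_0$, $\Phi(h)^2e^{-w\W}$ is bounded by \eqref{eq:energy}. So $\Phi(h)e^{-w\W}$ is the norm limit of $(e^{i\epsilon\Phi(h)}-1)e^{-w\W}/i\epsilon$, and it lies in $\Cc$. The same holds for $ih$. Thus the last two terms of \eqref{eq:Vuu} are norm continuous, tempered, $\Cc$-valued functions. If $Y(t)$ is a Bochner integrable $\Cc$-valued function, then $\int Y(t)T_t\,dt\in\Cc$, by approximation with simple functions. This gives the first assertions.

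Taking adjoints, $b=B_1^*X+B_2^*$ on $\Hf$, which is a core for $X$. Since $XB_1$ is closed, \eqref{eq:bf} follows.
\end{proof}

For $d_a\le1/2$ the energy does not control $X_a$. The trace does.

\begin{lemma}\label{lem:soft}
For every $a$ and $E$ there are projections $f_j\uparrow e_E$ in $M$ with $X_af_j$ bounded.
\end{lemma}
\begin{proof}
Choose $S=S_r$ invertible on $e_E\Hh$. Put $Z=S\,{:}V^2{:}\,S$ and $y=g-h_a$. By \eqref{eq:rel},
\[
 \an(y)^je^{-u\W}=e^{-u\W/2}\an(e^{-uq/2}y)^je^{-u\W/2},
\]
which has tempered norm by \eqref{eq:energy}. So $\an(y)S$ and $\an(y)^2S$ are bounded. For $\psi\in\Hf$ and $\psi'=S\psi$, expanding $g=h_a+y$ gives
\[
 \ip\psi{Z\psi}=\|X\psi'\|^2-\|h_a\|^2\|\psi'\|^2+4\re\ip{X\psi'}{\an(y)\psi'}+2\re\ip{\psi'}{\an(y)^2\psi'}+2\|\an(y)\psi'\|^2.
\]
Hence $\|XS\psi\|^2\le2\|\psi\|\|Z\psi\|+C\|\psi\|^2$, and this extends to $D(\bar Z)$. The closed operator $\bar ZS^{-1}e_E$ is densely defined and affiliated with $M$. Take $f_j=e_E\ind_{[0,j]}(|\bar ZS^{-1}e_E|)$.
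\end{proof}

\subsection{The obstruction to injectivity}
\begin{proof}[Proof of noninjectivity in Theorem~\ref{thm:A}]
Suppose $\E:B(\Hh)\to M$ is a conditional expectation. Differentiating the form identity $T_tHT_{-t}=H+(e^{-t}-1)\W$ gives $i[eH,eke]=e\W e$, an identity of bounded operators. Apply $\E$ and then $\tau$. The commutator has trace zero, so $\E(e\W e)=0$ for every $E$. By the Schwarz inequality, for projections $f\le e$ in $M$,
\begin{equation}\label{eq:null}
 \|yf\psi\|\le C\|\W^{1/2}f\psi\|\ \text{ for all }\psi\quad\Longrightarrow\quad\E(yf)=0 .
\end{equation}

Fix $b=b_{a,r}$ and $h=(e^{-q}-e^{-2q})g\in\mathfrak k_0$. Take $0\ne f\le e$ with $Xf$ bounded. Then $Y=f\an(h)$ extends to a bounded operator. By \eqref{eq:energy} and \eqref{eq:null}, $\E(Y)e_{E'}=0$ for all $E'$. Since $\bar bf\in M$, we get $\E(Y\bar bf)=0$.

On the other hand,
\[
 \an(h)V(u,u')=\ip h{e^{-uq}g}e^{-w\W}+V(u,u')\an(e^{-wq}h).
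\]
By \eqref{eq:Vuu}, $fV(u,u')$ is bounded with tempered norm. Also $\|(1-e^{-w\W})\psi\|\le\|(w\W)^{1/2}\psi\|$. Inserting these in \eqref{eq:bint} gives
\[
 \|(Yb-fG(k))\psi\|\le C\|\W^{1/2}\psi\|,\qquad G(k)=\iint\rho_r(t)\rho_r(t')e^{-dt}\ip h{e^{-uq}g}\,T_{t+t'}\,dt\,dt'.
\]
This extends from $\Hf\cap D(\W^{1/2})$ to $f\Hh$ by smooth cutoffs $\chi(\mathsf N/n)$, whose commutators with $X$ are $O(n^{-1/2})$. So $\E(fG(k)f)=0$ by \eqref{eq:null}. The function $G$ is Lipschitz, does not depend on $E$, and has $G(0)>0$. Since $\|ke\|\le\sqrt{2E}$, we obtain $G(0)\le C\sqrt E$. This is false for small $E$.
\end{proof}

\section{The long wormhole limit}
Let $\pi$ be a unital representation of $B(\Hh)$ on $\K$, not assumed normal. We call $\eta\in\K$
\begin{itemize}
\item \emph{long} if $\pi(\ind_{x\le x_0})\eta=0$ for every $x_0$;
\item \emph{normal} if $\ip\eta{\pi(\cdot)\eta}$ is normal on $M$;
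\item \emph{tight} for a self-adjoint operator $Y$ if $\pi(\ind_{|Y|>R})\eta\to0$ as $R\to\infty$, that is, if $\eta\in\overline{\pi(C_0(Y))\K}$.
\end{itemize}
Let $\K_\infty$ and $\K_{\rm n}$ be the closed subspaces of long and of normal vectors. Let $\K_0$ be the subspace of vectors tight for $k$, $\W$ and all $X_a$.

\subsection{Two commuting injective algebras}
\begin{lemma}\label{lem:far}
$\K_\infty$ reduces $\pi(\Cc)$ and $\pi(J\Cc J)$, and these algebras commute on it.
\end{lemma}
\begin{proof}
The generators are norm limits of operators of finite propagation in $x$, which gives the first assertion. For the second we show $\|[c_1,c_2^L]\ind_{x\ge x_0}\|\to0$ for generators $c_1,c_2$. Functions of $k$ and $X_a$ reduce to the unitary groups by dominated convergence.

The operator $T_t^L$ commutes with $T_{t'}$ and with $\Phi(h)$. It conjugates $\W$ to $\W+2(e^{-t}-1)\lambda^{-2}$. The remaining generators act fiberwise, and there are three cases.

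Two opposite Weyl operators commute up to a phase determined by $\ip h{D_x\mathsf s\bar h'}$. This pairing tends to zero.

A left Weyl operator has fiber wavefunction $h'=\pm D_{x/2}\mathsf s\bar h$. Now $\mathsf s\bar h$ is again a combination of functions $e^{-zq}g_a$, so $\|(q/\lambda)^{1/2}h'\|=O(1/\lambda)$. Conjugation by this Weyl operator adds to $Q/\lambda$ the constant $\ip{h'}{qh'}/\lambda$ and the field with wavefunction $\pm iqh'/\lambda$. By the energy bound the form $\W$ changes by $O(1/\lambda)(1+\W)$. So its resolvent changes by $O(1/\lambda)$ in norm.

Finally put $\epsilon=1/\lambda$. Multiplying matrices gives
\[
 e^{-\epsilon Q}e^{-\epsilon K}=e^{itP}e^{-\alpha\Hm}e^{itP},\qquad e^{2t}=1+\epsilon^2,\quad\sinh(\alpha/2)=\epsilon .
\]
By \eqref{eq:sl2}, this differs from the self-adjoint operator $e^{-\alpha\Hm}$ by at most $2t\|Pe^{-\alpha\Hm}\|=O(\epsilon)$. Hence $[e^{-\W},e^{-\W^L}]=O(1/\lambda)$.
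\end{proof}

\begin{lemma}\label{lem:inj}
The projection $P_0$ onto $\K_0$ is central in $\pi(\Cc)''$, and $\T=\pi(\Cc)''P_0$ is injective.
\end{lemma}
\begin{proof}
$P_0$ is an intersection of projections of $\pi(\Cc)''$. Let $\mathcal G$ be the group generated by the $T_t$, $e^{it\W}$ and $e^{i\Phi(h)}$, $h\in\mathfrak k$. By \eqref{eq:rel} it is an extension of a quotient of the $ax+b$ group by a nilpotent group, so it is solvable.

We show that $\pi(\mathcal G)$ preserves $\K_0$. Let $g$ be a generator and let $Y$ be one of $k,\W,X_a$. By \eqref{eq:rel} and the Weyl relations, $g_t=g^{-1}e^{itY}g$ is a phase times a product of finitely many factors
\[
 T_\alpha,\qquad e^{i\beta\W},\qquad e^{i\gamma_aX_a},\qquad e^{i\Phi(h)}\ \ (h\in\mathfrak k_0).
\]
As $t\to0$, the phase tends to one, and $\alpha,\beta,\gamma_a$ and $\|h\|+\|q^{-1/2}h\|$ tend to zero. Using \eqref{eq:energy} for the last factor, we find for any $\epsilon,R>0$ and all small $t$ that
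\[
 \|(g_t-1)\psi\|^2\le\epsilon\|\psi\|^2+C\sum_{Y'}\|\ind_{|Y'|>R}\psi\|^2 .
\]
Here $Y'$ runs over a fixed finite subset of $\{k,\W,X_a\}$, and $C$ is independent of $\epsilon,R$. The average of $g_t$ over $[0,\delta]$ satisfies the same operator inequality, and that inequality survives $\pi$. The average is $g^{-1}F_\delta(Y)g$ with $F_\delta\in C_0(\R)$. So $\pi(F_\delta(Y))\pi(g)\eta\to\pi(g)\eta$ for $\eta\in\K_0$, as required.

On vectors tight for $Y$, the group $\pi(e^{itY})$ is strongly continuous and generates the same von Neumann algebra as $\pi(C_0(Y))$. Hence $P_0$ commutes with $\pi(\Cc)$, and $\T=\pi(\mathcal G)''P_0$. A unitary representation of an amenable group generates an injective algebra.
\end{proof}

\begin{proposition}\label{prop:sigma}
There is a $*$-homomorphism $\sigma:M\to\T$, possibly nonunital, with $\sigma(y)\eta=\pi(y)\eta$ for all normal $\eta$.
\end{proposition}
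\begin{proof}
The subspace $\K_{\rm n}$ carries a normal representation $\pi_{\rm n}$ of $M$. The operators $ke_E$, $\W^{1/2}e_E$ and $X_af_j$ are bounded, so Lemma~\ref{lem:soft} gives $\K_{\rm n}\subset\K_0$. Let $Y$ be an operator on $\K_0$ commuting with $\T$, extended by zero. Let $Y_{\rm n}$ be its compression to $\K_{\rm n}$. We claim that $Y_{\rm n}$ commutes with $\pi_{\rm n}(M)$.

It commutes with the $S_r\in\Cc$, hence with functions of $H$. Let $f=f_j$ and $\eta,\zeta\in\pi(f)\K_{\rm n}$. Take real $F_i\in C_c(\R)$ increasing to $1$, and put $X_i=XF_i(X)\in\Cc$. The vectors $\pi(B_1)Y^*\zeta$ and $Y\eta$ are tight for $X$. Therefore
\[
 \ip\zeta{Y\pi(B_1^*Xf)\eta}=\lim_i\ip\zeta{Y\pi(B_1^*X_i)\eta}=\lim_i\ip{\pi(X_iB_1)\zeta}{Y\eta}=\ip{\pi(XB_1f)\zeta}{Y\eta}.
\]
With \eqref{eq:bf} this gives $\ip\zeta{Y\pi(\bar bf)\eta}=\ip{\pi(\bar bf)\zeta}{Y\eta}$.

Let $c_E$ be the closure of $e_Ebe_E$. It is affiliated with the finite algebra $e_EMe_E$. Densely defined symmetric operators affiliated with a finite algebra are essentially self-adjoint. So $\bigcup_j\pi(f_j)\K_{\rm n}$ is a core for $\pi_{\rm n}(c_E)$ on $\pi(e_E)\K_{\rm n}$, and $Y_{\rm n}$ commutes with $\pi_{\rm n}(e^{itc_E})$. As $E\to\infty$, $c_E\to\bar b$ on the core $\Hf$, hence in the strong resolvent sense. The claim follows.

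Now define $\sigma(y)\sum Y_i\eta_i=\sum Y_i\pi(y)\eta_i$ for $Y_i\in\T'$ and $\eta_i\in\K_{\rm n}$, and let $\sigma(y)$ vanish on the orthogonal complement of these vectors. The claim, applied to $Y_i^*Y_j$, shows that this is isometric for unitary $y$. Thus $\sigma$ is a well-defined $*$-homomorphism, and its range commutes with $\T'$.
\end{proof}

Reflection gives $\T^L$ and $\sigma^L:M_L\to\T^L$. By Lemma~\ref{lem:far}, $\T$ and $\T^L$ preserve $\K_\infty$ and commute there.

\subsection{Invariant states at infinity}
We regard states on $B(L^2N)$ as states on $B(\Hh)$ supported by $ee^L$. Such a state is \emph{bitracial} if it restricts to the normalized trace on $N$ and on $JNJ$.

\begin{proposition}\label{prop:amen}
Let $\varphi$ be a bitracial state with $\varphi(\ind_{x\le x_0})=0$ for all $x_0$. If it is invariant under $\Ad(uu^L)$ for all $u$ in a group $\mathcal N$ of unitaries of $N$, then $\mathcal N''$ is injective.
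\end{proposition}
\begin{proof}
Let $(\pi,\eta)$ be the GNS representation of $\varphi$. The vector $\eta$ is long, and it is normal for both $M$ and $M_L$. By injectivity, $\sigma|_N$ extends to a unital completely positive map $\Psi:B(e\Hh)\to\sigma(e)\T\sigma(e)$, which is then $N$-bimodular. Put $\omega(y)=\ip\eta{\Psi(y)\eta}$. For $u\in\mathcal N$, the vectors $\eta$ and $\pi(uu^L)\eta=\sigma^L(u^L)\sigma(u)\eta$ define the same state on $\pi(B(\Hh))''$. On $\K_\infty$, $\Psi(y)$ commutes with $\sigma^L(u^L)$. Hence
\[
 \omega(y)=\ip{\sigma(u)\eta}{\Psi(y)\sigma(u)\eta}=\omega(u^*yu).
\]
Since $\omega$ is the trace on $N$, Cauchy--Schwarz extends this centrality to $\mathcal N''$. So $\omega$ is a hypertrace, and $\mathcal N''$ is injective \cite{C}.
\end{proof}

\section{Length multipliers and weak compactness}
\begin{proposition}\label{prop:mult}
There is a net of normal completely bounded maps $\theta_n:N\to N$ with $\limsup\|\theta_n\|_{\rm cb}\le1$ which extend to Hilbert--Schmidt operators on $L^2(N)$ and converge pointwise to the identity in $\|\cdot\|_2$.
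\end{proposition}
\begin{proof}
Composing with $\E_F$, we may assume that $\mathcal I$ is finite. We construct maps on $M$ and compress them by $e$. Fix $S=S_r$ and $\D=SS^L$. The operators $e^{-zx}\D$ are bounded for $\re z\ge0$, since $2e^{-x}\le\W$.

\emph{An analytic family.} Work in the right gauge. For $z=(z_1,z_2)$ with $\delta_j=\re z_j>0$, define $\mathcal V_z:\Hh\to\Hh\otimes L^2(dp_1dp_2)$ by
\begin{multline*}
 (\mathcal V_z\psi)(x_3)=p_1^{z_1-1/2}p_2^{z_2-1/2}\iiint\kappa_{Q+p_1+p_2}(x_3,x_2)e^{-z_2x_2}\\
 \times\kappa_{Q+p_1}(x_2,x_1)e^{-z_1x_1}\kappa_Q(x_1,x_0)\psi(x_0)\,dx_0dx_1dx_2,
\end{multline*}
where $\kappa_q(x,x')=\rho_r(x-x')e^{-r(q+2)e^{-(x+x')/2}}$. We have
\[
 e^{-\delta x}\big\|p^{\delta-1/2}e^{-rpe^{-(x+x')/2}}\big\|_{L^2(dp)}=\Gamma(2\delta)^{1/2}(2r)^{-\delta}e^{\delta(x'-x)/2}.
\]
So Young's inequality gives
\begin{equation}\label{eq:Vreal}
 \|\mathcal V_z\|\le\prod_j\Gamma(2\delta_j)^{1/2}(2r)^{-\delta_j}\int\rho_r(t)e^{\delta_jt/2}\,dt .
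\end{equation}
Now shift the contours of $x_1$ and $x_2$ by $\pm3\pi i/8$. The imaginary parts of all $x_i\pm x_j$ stay at most $3\pi/4<\pi$ in modulus. The shifted kernels are therefore dominated by kernels of the same form with other positive constants. A suitable choice of signs gives
\[
 \|\mathcal V_z\|\le Ce^{-\frac{3\pi}8(|\im z_1|+|\im z_2|)},
\]
with $C$ depending on $r$ and the $\delta_j$. For $y\in M$ put
\[
 \theta_z(y)=\frac{\mathcal V_{\bar z}^*\,\Upsilon(y\otimes1)\Upsilon^*\,\mathcal V_z}{\Gamma(2z_1)\Gamma(2z_2)},
\]
with spectator momentum $q_0=p_1+p_2$. These maps are normal and holomorphic in $z$. Since $\pi/4<1$, Stirling's formula gives
\begin{equation}\label{eq:cb}
 \|\theta_z\|_{\rm cb}\le Ce^{|\im z_1|+|\im z_2|}.
\end{equation}
By \eqref{eq:Vreal}, $\limsup_{\delta\downarrow0}\|\theta_{(\delta,\delta)}\|_{\rm cb}\le1$.

\emph{The action on $L^2$.} Let $z$ be real, and adjoin two species of weights $z_1,z_2$. Then $\theta_z(y)$ is the compression of $B^*yB$ to $\Hh$, where $B=SV_2SV_1S$. It commutes with $M_L$, so it lies in $M$. For $y,y'\in e_{E'}Me_{E'}$ and $\xi=\xi_{E'}$, \eqref{eq:mirror} gives $yB\xi=e_{E'}^L(B^*)^Ly\xi$. Hence
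\[
 \ip{y'\xi}{\theta_z(y)\xi}=\ip{By'\xi}{(B^*)^Ly\xi}=\ip{y'\xi}{\D e^{-z_1x}\D e^{-z_2x}\D\,y\xi}
\]
by Proposition~\ref{prop:poly}(b). By analyticity and normality, for all $z$ the map $\theta_z$ preserves $M$ and acts on $L^2(M)$ as $\D e^{-z_1x}\D e^{-z_2x}\D$.

\emph{Truncation.} For $0<\delta<1$ let $\chi(x)=e^{-\delta x}\exp(-\epsilon e^x)$. Mellin inversion gives
\[
 \chi(x)=e^{-\delta x}+\frac1{2\pi i}\int_{\re w=-\delta/2}\Gamma(w)\epsilon^{-w}e^{-(\delta+w)x}\,dw .
\]
The factor $\Gamma(w)$ decays like $e^{-\pi|\im w|/2}$, which beats \eqref{eq:cb}. Integrating $\theta_z$ against this representation in both variables gives a normal map acting on $L^2$ as $\D\chi\D\chi\D$. Its cb distance to $\theta_{(\delta,\delta)}$ is $O(\epsilon^{\delta/2})$. Choosing first $r$, then $\delta$, then $\epsilon$ small gives the norm bound and the convergence to the identity.

It remains to see that $\chi\D\chi$ is Hilbert--Schmidt. The kernel $\D(x',x)$ is an integral over one intermediate length $x''$. Its integrand is a constant times
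\[
 e^{-2\ell(r,\lambda,\lambda'')-2\ell(r,\lambda'',\lambda')}\,\Gamma_s(\mathcal U(\gamma)),\qquad\gamma_{12}\gamma_{21}=r^2/\lambda\lambda'.
\]
For finitely many species,
\[
 \log\operatorname{Tr}e^{-2\alpha\Hm}=\sum_a\sum_{j\ge1}\frac{e^{-2\alpha jd_a}}{j(1-e^{-2\alpha j})}\le\frac C\alpha .
\]
Also $\ell(r,\lambda,\lambda'')\ge2/\lambda$, and $\int e^{-\ell(r,\lambda,\lambda'')}dx''$ is bounded. With \eqref{eq:cartan} we obtain
\[
 \|\D(x',x)\|_{\rm HS}\le C\exp\big(C\sqrt{\lambda\lambda'}-2/\lambda-2/\lambda'\big).
\]
Since $\chi=\lambda^{-2\delta}e^{-\epsilon\lambda^2}$, the kernel of $\chi\D\chi$ is square integrable.
\end{proof}

The next argument is that of \cite[Theorem 3.5]{OP}. We include it because our maps are not of finite rank.

\begin{lemma}\label{lem:wc}
Let $\A\subset N$ be injective. There is a bitracial state invariant under $\Ad v$ for all unitaries $v\in\A$, and under $\Ad(uu^L)$ for all unitaries $u\in N$ normalizing $\A$.
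\end{lemma}
\begin{proof}
Let $\tau_N$ be the normalized trace, and put $\mu_n(y\otimes\bar y')=\tau_N(\theta_n(y)y'^*)$. Since $\theta_n$ is Hilbert--Schmidt, $\mu_n$ has an $L^2$ density and is normal on $N\bar\otimes\bar N$. For injective $\mathcal B\subset N$, the functional $y\otimes\bar y'\mapsto\tau_N(yy'^*)$ is a state on $N\otimes_{\min}\bar{\mathcal B}$. So the norm of $\mu_n$ on $\mathcal B\bar\otimes\bar{\mathcal B}$ is at most $\|\theta_n\|_{\rm cb}$.

This applies to $\mathcal B=(\A\cup\{u\})''$. Moreover $\mu_n(1)\to1$ and $\mu_n(u\otimes\bar u)\to1$. Hence on $\mathcal B\bar\otimes\bar{\mathcal B}$ the $\mu_n$ are asymptotically states, invariant in norm under $\Ad(u\otimes\bar u)$. Let $\eta_n\in L^2(\A\bar\otimes\bar\A)_+$ be the square root of the normalized absolute value of $\mu_n|_{\A\bar\otimes\bar\A}$. By the Powers--St{\o}rmer inequality, $\eta_n$ is asymptotically fixed by $uu^L\otimes\overline{uu^L}$. It is also asymptotically fixed by $v\otimes\bar v$, and its marginals converge weakly to the trace. Any cluster point of the states $\ip{\eta_n}{(\,\cdot\otimes1)\eta_n}$ has the required properties.
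\end{proof}

\section{Strong solidity and the dependence on the weights}
\subsection{Weights bounded away from zero}
Let $0\le\chi\le1$ be smooth, equal to one for $x\le x_0$ and zero for $x\ge x_0+1$. For $\psi\in ee^L\Hh$, the energy bounds at both boundaries and \eqref{eq:sl2} give, in the right gauge,
\begin{equation}\label{eq:short}
 \|\partial_x(\chi\psi)\|^2+\|e^{|x|/2}\chi\psi\|^2+\|\Hm^{1/2}\chi\psi\|^2\le C\|\psi\|^2 .
\end{equation}
For finitely many species the form on the left has compact resolvent.

\begin{lemma}\label{lem:long}
Suppose $\inf d_a>0$. Let $\varphi$ be a bitracial state invariant under $\Ad v$ for a Haar unitary $v\in N$. Then $\varphi(\ind_{x\le x_0})=0$ for every $x_0$.
\end{lemma}
\begin{proof}
Suppose $\alpha=\varphi(\chi)>0$, and let $(\pi,\eta)$ be the GNS representation. Let $\mathsf N_a$ count the particles of species $a$. Since $\mathsf N\le\Hm/\inf d_a$, \eqref{eq:short} gives $\sum_a\varphi(ee^L\chi\mathsf N_a\chi ee^L)<\infty$. So there is a finite $F$ such that
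\[
 \|\pi((1-\Pi_{F,F'})\chi)\eta\|<\alpha/4\qquad\text{for all finite }F'\supset F.
\]
By \eqref{eq:short} again, there is a projection $\mathsf p=p_0\otimes\ind_{[0,R]}(Q_{F^c})$, with $p_0$ of finite rank on $\Hh_F$, such that $\|(1-\mathsf p)\chi ee^L\|<\alpha/4$. Put $\mathsf p'=\mathsf p\,\Pi_{F,F'}$. Then $|\varphi(\mathsf p'\chi)|\ge\alpha/2$, so $\varphi(\mathsf p')\ge\alpha^2/4$ for every $F'$.

The set $\{\Upsilon_{q_0}^*p_0:q_0\le R\}$ is norm compact. Hence $\|\mathsf py\mathsf p\|\to0$ whenever $y\to0$ weakly in a bounded subset of $M_F$. Given $m$, we can therefore choose powers $v_1,\dots,v_m$ of $v$ with $\|\mathsf p\E_F(v_iv_j^*)\mathsf p\|<1/m$ for $i\ne j$. Put $y_i=\E_{F'}(v_i)$. For large $F'$ the same bound holds for $y_iy_j^*$. Also $\varphi(y_i^*\mathsf p'y_i)\ge\alpha^2/8$, by invariance and because $\varphi$ is normal on $M$. By \eqref{eq:jones},
\[
 \frac{m\alpha^2}8\le\Big\|\sum_iy_i^*\mathsf p'y_i\Big\|=\big\|[\mathsf p'y_iy_j^*\mathsf p']_{i,j}\big\|\le2 .
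\]
This fails for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} when $\inf d_a>0$]
Let $\A\subset N$ be diffuse and injective. It contains a Haar unitary. By Lemma~\ref{lem:long}, the state of Lemma~\ref{lem:wc} satisfies the hypothesis of Proposition~\ref{prop:amen}. So the normalizer of $\A$ generates an injective algebra, and $N$ is strongly solid. Since $N$ is noninjective, it has no Cartan subalgebra and is prime. A solid noninjective $\mathrm{II}_1$ factor with separable predual is full \cite[Proposition 7]{O1}.
\end{proof}

\subsection{Weights tending to zero}
Choose $r$ with $S_r$ invertible on $e\Hh$, and put $c_a=(S_r^{-1}e)\,b_{a,r}\,(S_r^{-1}e)$. This is the compressed field $eV_ae$, and it does not depend on $r$. Its closure is self-adjoint and affiliated with $N$. If $\psi\in ee^L\Hh$ contains no particle of species $a$, Proposition~\ref{prop:poly}(b) gives
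\begin{equation}\label{eq:cross}
 \ip{c_a\psi}{c_a^L\psi}=\ip\psi{e^{-d_ax}\psi}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B} when $\inf d_a=0$]
Take a sequence of species with $d_a\to0$. On vectors without particles of species $a$, \eqref{eq:bint} bounds $b_{a,r}$ by $(2r)^{-d_a}\int\rho_r(t)e^{-d_at/2}dt$, which tends to one. Since $\|S_r^{-1}e\|\to1$ as $r\downarrow0$, the norm of $c_a$ on these vectors is at most $1+o(1)$. The right side of \eqref{eq:cross} tends to $\|\psi\|^2$. Taking $\psi=\Lambda(y)$ with $y\in eM_Fe$ and $F$ finite, we get
\[
 \|c_ay-yc_a\|_2\to0,\qquad\tau_N(c_a^2)\to1 .
\]
The sector bounds give $\sup_a\tau_N(c_a^4)<\infty$. So for a small fixed $t$, the elements $\sin(tc_a)$ stay away from zero in $\|\cdot\|_2$. They have trace zero by the parity $(-1)^{\mathsf N_a}$. They are asymptotically central, since $\|[\sin(tc_a),y]\|_2\le t\|[c_a,y]\|_2$. Thus $N$ has property $\Gamma$. Being noninjective, it is not solid \cite[Proposition 7]{O1}.
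\end{proof}

\subsection{The Akemann--Ostrand condition}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\mathcal I$ be finite and let $(u_n)$ be bounded and weakly null. In an ultrapower of $\Hh$, the vector $\eta=(\Lambda(u_n))$ is normal for both $M$ and $M_L$. It is long, because $\chi ee^L$ is compact by \eqref{eq:short}. So $\sum y_iu_ny_i'$ represents $\sum\sigma(y_i)\sigma^L(Jy_i'^*J)\eta$. An injective algebra and its commutant multiply continuously for the minimal tensor norm \cite{C}. Applying this to $\T$ on $\K_\infty$ gives (AO).

Now let $a=1,2,\dots$ be species with weights in a compact subinterval of $(1/2,\infty)$. Write $c_a=c_a^-+(c_a^-)^*$, where $c_a^-$ is the annihilation part. We have $\|q^{-1/2}e^{-uq/2}g_a\|^2=u^{1-2d_a}/(2d_a-1)$. Apply the energy bound with the momentum of species $a$ alone, and sum over $a$. With \eqref{eq:rel} and \eqref{eq:step} this gives $\sum_a(c_a^-)^*c_a^-\le C$. Hence the $c_a$ are uniformly bounded. The row--column inequality, applied to each of the four terms as in \cite[Section 11.1]{Xu}, gives
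\[
 \Big\|\sum_{a\le m}c_a\otimes c_a^{\rm op}\Big\|_{\min}\le C\sqrt m .
\]
The $c_n$ are mutually orthogonal, so they are weakly null. For $n\ne a$, \eqref{eq:cross} gives
\[
 \tau(c_nc_ac_nc_a)=\ip{c_n\xi_E}{e^{-d_ax}c_n\xi_E}.
\]
The vector $c_n\xi_E$ is nonzero by \eqref{eq:cross}. After identifying species, it depends continuously on $d_n$. By compactness the right side is bounded below by some $c>0$, uniformly in $a$ and $n$. Then (AO) would give $cm\le C\sqrt m$ for every $m$, which is impossible.
\end{proof}

\end{document}
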